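\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\R{\mathbf R}\def\C{\mathbf C}\def\A{\mathbf A}
\def\GL{\mathbf{GL}}\def\SL{\mathbf{SL}}\def\PGL{\mathbf{PGL}}
\def\1{\mathbf 1}\def\e{\varepsilon}\def\bG{\overline\Gamma}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cS{\mathcal S}\def\fA{\mathfrak A}
\def\Sh{\mathrm{Sh}}\def\PS{\Psi_{\mathrm{Sh}}}\def\PZ{\Psi_{\mathrm Z}}\def\PP{\Psi_{\mathrm P}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
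\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Eisenstein cocycles on $\GL_n$: \\ multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charollois, Dasgupta and Greenberg proved that Sczech's Eisenstein cocycle on $\GL_n(\Q)$ is cohomologous to the even part of their Shintani cocycle plus a polar cocycle. For every $n\ge2$ we compute the whole cohomology group in which this comparison takes place. It is a product of lines, indexed by weights and Dirichlet characters, and each line is spanned by a component of the Shintani cocycle. Exactly one line requires poles, and exactly one requires the perturbation vector $Q$.

We deduce the exact relation between the Sczech cocycle and the full Shintani cocycle. We also show that any Eisenstein cocycle without poles and without $Q$, however constructed, is determined in cohomology by one constant term.
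\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns ``Eisenstein cocycles'' on $\GL_n(\Q)$. These are $(n-1)$-cocycles with values in distributions on $\Q^n$, whose periods over unit groups are special values of zeta functions of totally real fields. Sczech \cite{Sc} constructed such a cocycle $\PZ$ from conditionally convergent series. A second construction uses Shintani's cones. It goes back to Solomon \cite{So} and Hill \cite{Hi}, and the version $\PS$ used here is due to Charollois, Dasgupta and Greenberg \cite{CDG}. Both $\PZ$ and $\PS$ depend on an auxiliary vector $Q$. The comparison theorem \cite[Theorem 3.1]{CDG}, which extends results of Sczech and Solomon for $n=2$, states that
\begin{equation}\label{e:cdg}
[\PZ]=[\PS^+]+[\PP].
\end{equation}
Here $\PS^+$ is the average of $\PS$ over $\pm Q$, and $\PP$ is an elementary polar cocycle.

Eisenstein classes have also been constructed by topological and motivic methods (\cite{No}, \cite{BKL}, \cite{BCG1}, \cite{BCG2}, \cite{SV}), and further comparisons appear in \cite{Xu} and \cite{dMB}. To our knowledge, the comparisons in the literature all treat particular pairs of constructions. We compute the ambient cohomology group. This answers three questions left open by (\ref{e:cdg}): whether the average over $\pm Q$ is needed, whether $Q$ can be eliminated, and whether other Eisenstein cocycles exist.

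We now state the results and describe the proofs.

\subsection*{Classification of Eisenstein cocycles}

Let $n\ge2$, $V=\Q^n$, $\Gamma=\GL_n(\Q)$, $\bG=\PGL_n(\Q)$ and $\e=\sgn\circ\det$. All modules are complex vector spaces. We use the following $\Gamma$-modules.
\begin{itemize}
\item $\cS$ is the span of the characteristic functions of cosets of lattices in $V$.
\item $R=\C[[z_1,\dots,z_n]]$, and $\cA$ is its field of fractions. We identify $v\in V$ with the linear form $z\cdot v\in R$; this defines the action of $\Gamma$.
\item $\cQ$ is the set of rays in $\R^n$ lying in no rational hyperplane, and $\cC$ is the space of functions on $\cQ$ spanned by the characteristic functions of rational cones.
\end{itemize}
For a $\Gamma$-module $M$, let $\cF(M)=\Hom_{\Q^*}(\cS,M\otimes\e)$. This is a $\bG$-module. Equivariance under $\Q^*$ is the usual distribution relation. Put
\[
\cF_0=\cF(R)\ \subset\ \cF_1=\cF(\cC\otimes R)\ \subset\ \cF_2=\cF(\cC\otimes\cA).
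\]
Thus $\cF_1$ allows piecewise constant dependence on $Q$, and $\cF_2$ also allows arbitrary poles. The cocycle $\PZ$ takes values in $\cF_1$. The cocycles $\PS$ and $\PP$, and the cochain used in \cite{CDG} to prove (\ref{e:cdg}), take values in $\cF_2$.

Every $f\in\cA$ has an expansion $f(tz)=\sum_k f_k(z)t^k$ with $f_k$ a homogeneous rational function, its component of \emph{weight} $k$. The space $\cS$ is the direct sum of eigenspaces $\cS^\chi$ for the characters $\chi$ of $\widehat\Z^*$. Hence a cocycle has a component of each \emph{type} $(k,\chi)$. Let $\xi_{k,\chi}\in H^{n-1}(\bG,\cF_2)$ be the class of the $(k,\chi)$-component of $\PS$, and let
\[
X=\{(k,\chi):\ k\ge0,\ \ \chi(-1)=(-1)^{n+k},\ \ (k,\chi)\ne(0,1)\}.
\]

\begin{ithm}\label{t:main}
For $j=0,1,2$ and $i<n-1$ we have $H^i(\bG,\cF_j)=0$. The inclusions $\cF_0\subset\cF_1\subset\cF_2$ are injective on $H^{n-1}$, and
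\begin{align*}
H^{n-1}(\bG,\cF_0)&=\prod_{(k,\chi)\in X}\C\,\xi_{k,\chi},\\
H^{n-1}(\bG,\cF_1)&=H^{n-1}(\bG,\cF_0)\oplus\C\,\xi_{0,1},\\
H^{n-1}(\bG,\cF_2)&=H^{n-1}(\bG,\cF_1)\oplus\C\,[\PP].
\end{align*}
All the displayed generators are nonzero.
\end{ithm}

The same statement then holds for $\Gamma$ in place of $\bG$, by the Hochschild--Serre spectral sequence, since $H^b(\Q^*,\cF_j)$ is a product of copies of $\cF_j$.

\subsection*{Comparison with the Sczech cocycle}

Theorem~\ref{t:main} gives the following sharp form of (\ref{e:cdg}).

\begin{ithm}\label{t:compare}
\begin{enumerate}
\item[(a)] In $H^{n-1}(\bG,\cF_2)$ we have
\[
[\PS]+[\PP]-[\PZ]=\begin{cases}0&\text{if $n$ is even,}\\ \xi_{0,1}\neq0&\text{if $n$ is odd.}\end{cases}
\]
\item[(b)] If cochains may depend arbitrarily on $Q$, as in \cite{CDG}, then no averaging is needed for any $n$: we have $[\PZ]=[\PS]+[\PP]$ in $H^{n-1}(\bG,\cF(\Fun(\cQ,\cA)))$.
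\item[(c)] Each component of $[\PZ]$ of type other than $(0,1)$ comes from a unique class in $H^{n-1}(\bG,\cF_0)$. The whole class $[\PZ]$ does so if and only if $n$ is odd.
\end{enumerate}
\end{ithm}

The classification also compares any further construction with these two. In Section~\ref{s:ct} we attach to a class $\xi$ without poles a \emph{constant term} $c_k(\xi)\in\Hom(\cS,\C)$ in each weight $k$. It is a period of $\xi$ over a unipotent subgroup $\Z^{n-1}$. Let $B_j$ denote the periodic Bernoulli function.

\begin{ithm}\label{t:ct}
A class $\xi\in H^{n-1}(\bG,\cF_0)$ is determined by its constant terms. For $k\ge1$, the weight $k$ components of $\xi$ and $[\PZ]$ are equal if and only if
\[
c_k(\xi)(\1_{v+\Z^n})=-\frac{B_{n+k}(v_n)}{(n+k)\,k!}\qquad\text{for all }v\in\Q^n.
\]
\end{ithm}

\subsection*{Method of proof}

The main new ingredient is a vanishing theorem (Theorem~\ref{t:thin}): the groups $\Ext^i_\Gamma(\cS,N)$ are all zero when $N$ is a direct sum of modules induced from subgroups whose Zariski closures do not contain $\SL_n$. The proof shows that each prime raises the first nonvanishing degree by at least one.

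Both the dependence on $Q$ and the poles are governed by complexes whose middle terms have this form, namely the chain complex of a sphere and the Cousin complex of $R$. Each therefore contributes at most one class (Section~\ref{s:remove}). The cohomology of $\cF_0$ is bounded above in Section~\ref{s:mult} by means of Franke's theorems, and bounded below in Section~\ref{s:compare} by computing constant terms.

Several ideas are borrowed. Complexes of Gersten type were used to construct Eisenstein cocycles by Sharifi and Venkatesh \cite{SV}; see also \cite{Xu}. Cone generating functions were viewed as equivariant \v Cech cocycles by Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY}. The role of the Euler class in weight $0$ is familiar from \cite{Su} and \cite{BCG1}. Franke's work was applied to the low degree cohomology of congruence groups by Li and Sun \cite{LS}.

We work in characteristic zero throughout, and add nothing to the integrality and $p$-adic results of \cite{CDG}. References to \cite{CDG} follow the numbering of the arXiv version.

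\section{The cocycles and their coefficients}

\subsection{Test functions}

Let $G=\GL_n(\A_f)$ and $G_p=\GL_n(\Q_p)$. We identify $\cS$ with $C_c^\infty(\A_f^n)$, on which $G$ acts by $(g\varphi)(x)=\varphi(g^{-1}x)$. Then $\cS^\chi$ is the restricted tensor product of the $\chi_p$-eigenspaces $\cS_p^{\chi_p}$ of $\Z_p^*$ in $\cS_p=C_c^\infty(\Q_p^n)$.

\begin{lemma}\label{l:S}
\begin{enumerate}
\item[(a)] The space $\cS_p^1$ is spanned by characteristic functions of lattices. In particular it is generated over $G_p$ by $\1_{\Z_p^n}$.
\item[(b)] $\cS$ is projective as a smooth representation of $\A_f^*$, and as a $\Q^*$-module.
\item[(c)] If $\eta$ is a character of $\Gamma$ trivial on $\SL_n(\Q)$, then $\dim\Hom_\Gamma(\cS,\eta)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a lattice $\Lambda$ and $v\notin\Lambda$ we have
\begin{equation}\label{e:needle}
\1_{\Z_p^*v+\Lambda}=\1_{\Z_pv+\Lambda}-\1_{p\Z_pv+\Lambda}.
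\end{equation}
These functions, together with the $\1_\Lambda$, span $\cS_p^1$.

(b) Let $t_p$ be the action of $p\in\Q_p^*$. Let $W_p$ be the span of $\1_{\Z_p^n}$ and the functions of integral zero supported on $\Z_p^n-p\Z_p^n$. Then $\cS_p=\C[t_p^{\pm1}]\otimes W_p$, and $W_p$ is stable under $\Z_p^*$. Hence $\cS^\chi$ is free over $\C[t_p^{\pm1}:p\text{ prime}]$. This proves the first assertion. The second follows because $p\in\Q^*$ acts on $\cS^\chi$ as a nonzero scalar times $t_p$.

(c) Let $\mu\in\Hom_\Gamma(\cS,\eta)$, and let $\Lambda\subset V$ be a lattice. Since $n\ge2$, the group $\SL(\Lambda)$ is transitive on the elements of $V/\Lambda$ of given order. So $\mu(\1_{v+\Lambda})$ depends only on $\Lambda$ and the order of $v$. By induction on this order, $\mu$ is determined by its values on the lattices $\Z v+\Lambda$. These are determined by $\mu(\1_{\Z^n})$.
\end{proof}

For a $\Gamma$-module $M$, or a complex of them bounded below, write
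\[
E^i(M)=\Ext^i_\Gamma(\cS,M)=H^i(\Gamma,\Hom(\cS,M)).
\]
By Lemma~\ref{l:S}(b), inflation gives $H^i(\bG,\cF(M))=E^i(M\otimes\e)$.

Restriction from smooth $G$-representations to $\Gamma$-modules is exact, and its right adjoint is smooth coinduction. The derived functors of the latter are
\[
\cH^b(M)=\varinjlim_K\ \bigoplus_{g\in\Gamma\backslash G/K}H^b(\Gamma\cap gKg^{-1},M),
\]
where $K$ runs over compact open subgroups of $G$. Thus for each smooth representation $\pi$ of $G$ there is a spectral sequence
\begin{equation}\label{e:ss}
\Ext^a_G(\pi,\cH^b(M))\ \Longrightarrow\ \Ext_\Gamma^{a+b}(\pi,M),
\end{equation}
with $\Ext_G$ taken in the smooth category.

\subsection{The Shintani, polar and Sczech cocycles}

Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a tuple of nonzero vectors in $V$. If they are dependent, put $\Sh(\sigma)=0$. Otherwise, for $I\subset\{1,\dots,n\}$ let $C_I$ be the open cone on the $\sigma_i$ with $i\in I$, so that $C_\emptyset=\{0\}$. Let $\mathrm{wt}_I\in\cC$ be the characteristic function of the set where $(\sigma^{-1}Q)_i>0$ for all $i\notin I$. Define
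\begin{equation}\label{e:sh}
\Sh(\sigma)(\varphi)=\sgn(\det\sigma)\sum_I\mathrm{wt}_I\otimes\sum_{x\in C_I\cap V}\varphi(x)e^{z\cdot x}\ \in\ \cC\otimes R[1/\sigma_1\cdots\sigma_n].
\end{equation}
The inner sums are evaluated as geometric series. For given $Q$, the points $x$ that are counted are those for which $x+tQ$ lies in the open cone on $\sigma$ for small $t>0$.

We use two facts from \cite[Proposition 2.1 and Theorem 1.1]{CDG}. First, the generating series of a rational cone extends linearly to the span of the characteristic functions of such cones, and kills wedges $\R v_1+\R_{>0}v_2+\dots+\R_{>0}v_r$. In particular $\Sh(\sigma)$ is unchanged when a $\sigma_i$ is multiplied by an element of $\Q^*$. Second,
\begin{equation}\label{e:coc}
\sum_{i=0}^n(-1)^i\,\Sh(\sigma_0,\dots,\hat\sigma_i,\dots,\sigma_n)=0
\end{equation}
for all nonzero $\sigma_0,\dots,\sigma_n\in V$.

For $A=(A_1,\dots,A_n)\in\Gamma^n$ let $\sigma_i=A_ie_1$. The Shintani and polar cocycles are
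\[
\PS(A)=\Sh(\sigma),\qquad
\PP(A)(\varphi)=\frac{(-1)^{n+1}\det\sigma}{\prod_j z\cdot\sigma_j}\int\varphi,
\]
where $\widehat\Z^n$ has volume $1$. Note that $-\PP$ is the component of $\PS$ of weight $-n$. About Sczech's cocycle we need only the following form of (\ref{e:cdg}).

\begin{theorem}[Charollois--Dasgupta--Greenberg]\label{t:cdg}
The cocycle $\PZ$ takes values in $\cF_1$, and $\PZ-\PS^+-\PP$ is the coboundary of a cochain on $\bG$ with values in $\cF_2$.
\end{theorem}

The cochain is the one denoted $\Psi(h)$ in \cite[\S3.4]{CDG}. By the proof of \cite[Lemma 3.6]{CDG}, the values of $\PZ(A)$ and $\Psi(h)(A)$ on $\1_{v+\Z^n}$ lie in $\cA$. They depend on $Q$ only through the signs of the coordinates of $\tau^{-1}Q$ for finitely many $\tau\in\Gamma$. The absence of poles in $\PZ$ is shown in the proof of \cite[Proposition 3.9]{CDG}.

\begin{remark}
The module of \cite{CDG} has a further variable, a real matrix $M$ with irrational columns. All the cochains there depend on it through the substitution $z\mapsto zM^t$, and we have suppressed it. This is necessary for a classification. The group $\bG$ acts freely on such matrices modulo $\Q^*$, so arbitrary functions of $M$ form a coinduced module, which has no higher cohomology.
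\end{remark}

\section{A vanishing theorem}

\begin{definition}
A $\Gamma$-module $N$ is \emph{thin} if $N=\bigoplus_{y\in Y}N_y$ for a $\Gamma$-set $Y$, with $\gamma N_y=N_{\gamma y}$, and no point of $Y$ has a stabilizer whose Zariski closure contains $\SL_n$.
\end{definition}

The tensor product of a thin module with any module is thin.

\begin{theorem}\label{t:thin}
If $N$ is thin, then $E^i(N)=0$ for all $i$.
\end{theorem}

\subsection{A local lemma}

Call an algebraic $\Q$-subgroup $H\subset\GL_n$ \emph{small} if it contains the scalars, does not contain $\SL_n$, and has reductive identity component $H^0$. We write $\ind$ for unnormalized compact induction.

\begin{lemma}\label{l:local}
Let $H$ be small, $p$ a prime, and $\rho$ a smooth representation of $H(\Q_p)$. Then $\Hom_{G_p}\bigl(\cS_p^1,\ind_{H(\Q_p)}^{G_p}\rho\bigr)=0$.
\end{lemma}

\begin{proof}
Given such a homomorphism $j$, put $\mu(\varphi)=j(\varphi)(1)$. Since $j(\varphi)(g)=\mu(g\varphi)$, it suffices to prove $\mu=0$. Let $\mathcal L$ be the set of lattices $\Lambda\subset\Q_p^n$ with $\mu(\1_\Lambda)\neq0$. The support of $j(\1_{\Z_p^n})$ is compact modulo $H(\Q_p)$, so $\mathcal L$ lies in finitely many $H^0(\Q_p)$-orbits.

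\medskip
\underline{Case 1:} $H^0$ commutes with a nonscalar matrix $\theta\in M_n(\Q)$. For a lattice $\Lambda$, let $e(\Lambda)$ be the least integer $e$ such that $p^e\theta-c$ preserves $\Lambda$ for some $c\in\Q_p$. This function is invariant under $H^0(\Q_p)$, hence bounded on $\mathcal L$.

Suppose that $\mu\ne0$. Then $\mathcal L$ is nonempty by Lemma~\ref{l:S}(a). Choose $\Lambda\in\mathcal L$ with $e=e(\Lambda)$ maximal, and let $\theta'=p^e\theta-c$ preserve $\Lambda$. Then $\theta'$ preserves every $\Lambda_1\in\mathcal L$. Indeed, some $p^e\theta-c_1$ preserves $\Lambda_1$, and $c-c_1\in\Z_p$ because both matrices have integral eigenvalues.

By the minimality in the definition of $e(\Lambda)$, the matrix $\theta'$ is not scalar on $p^{-1}\Lambda/\Lambda$. So there is a lattice $\Lambda'$ containing $\Lambda$ with index $p$ and not preserved by $\theta'$. Neither $\Lambda'$ nor $p\Lambda'$ lies in $\mathcal L$. No sublattice $\Lambda_1\ne\Lambda$ of index $p$ in $\Lambda'$ lies in $\mathcal L$, since $\Lambda+\Lambda_1=\Lambda'$. Counting the hyperplanes through a point of $\Lambda'/p\Lambda'$ gives
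\[
\sum_{[\Lambda':\Lambda_1]=p}\1_{\Lambda_1}=(1+p+\dots+p^{n-2})\,\1_{\Lambda'}+p^{n-1}\,\1_{p\Lambda'}.
\]
Applying $\mu$ yields $\mu(\1_\Lambda)=0$, a contradiction.

\medskip
\underline{Case 2:} $H^0$ commutes only with scalars. Then $V$ is absolutely irreducible under $H^0$, and the traceless part of $\mathrm{Lie}\,H$ is an irreducible semisimple proper subalgebra of $\mathfrak{sl}_n$. By a theorem of Kostant \cite[Theorem 1.1]{Ka}, such a subalgebra contains no conjugate of $\mathrm{diag}(n-1,-1,\dots,-1)$.

Let $T$ be a maximal $\Q_p$-split torus of $H^0$. Choose a basis diagonalizing $T$, and let $\Lambda_0$ be the lattice it spans. The real span $\mathfrak t\subset\R^n$ of the cocharacters of $T$ contains $(1,\dots,1)$. By Kostant's theorem it contains no coordinate vector.

The Cartan decomposition gives $H^0(\Q_p)=\Omega\,T(\Q_p)\,\Omega$ with $\Omega$ compact. Hence for $\Lambda\in\mathcal L$, the vector of exponents of the elementary divisors of $\Lambda$ relative to $\Lambda_0$ lies, up to permutation, within bounded distance of $\mathfrak t$. If $v\in p^a\Lambda_0-p^{a+1}\Lambda_0$ and $m\ge a$, then the lattice $\Z_pv+p^m\Lambda_0$ has vector $(a,m,\dots,m)$. So this lattice is not in $\mathcal L$ once $m-a$ is large. By (\ref{e:needle}), $\mu$ kills every $\varphi\in\cS_p^1$ with $\varphi(0)=0$. It also kills the characteristic function of some lattice. Therefore $\mu=0$.
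\end{proof}

\subsection{Proof of Theorem~\ref{t:thin}}

For a finite set $S$ of primes, let $G^S$ and $H^S$ be the groups of points over the finite ad\`eles away from $S$. Let $\mathcal I^S$ be the class of direct sums of representations $\ind_{H^S}^{G^S}\rho$, where $H$ is small and $\rho$ is smooth. The group $H$ may vary with the summand. In view of (\ref{e:ss}), the theorem follows from the next two lemmas.

\begin{lemma}
If $N$ is thin, then $\cH^b(N)\in\mathcal I^\emptyset$ for all $b$.
\end{lemma}

\begin{proof}
Let $\nu=n(n-1)/2$, and let $D$ be the Steinberg module of $\Gamma$ twisted by the orientation character of the symmetric space. Borel--Serre duality \cite[\S11.4]{BS} gives $H^b(\Delta,N)\cong H_{\nu-b}(\Delta,D\otimes N)$ for arithmetic subgroups $\Delta\subset\Gamma$. It is compatible with conjugation and carries restriction to transfer. By Shapiro's lemma we obtain an isomorphism of $G$-representations
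\[
\cH^b(N)\cong H_{\nu-b}\bigl(\Gamma,D\otimes N\otimes C_c^\infty(G)\bigr).
\]

We claim that $D\otimes N$ is a direct sum of modules induced from groups $H(\Q)$ with $H$ small. We may assume that $N$ is induced from a single stabilizer $B$. The Zariski closure $H$ of $\Q^*B$ does not contain $\SL_n$, because $\SL_n$ is its own derived group. If $H^0$ is reductive, the claim follows.

Otherwise the vectors fixed by the unipotent radical of $H$ form a proper nonzero subspace of $V$ stable under $B$. So $N$ is induced from $P(\Q)$ for a maximal parabolic subgroup $P$. The restriction of the Steinberg module to $P(\Q)$ is induced from the Steinberg module of a Levi subgroup $L$ of $P$ \cite{Re}. Thus $D\otimes N$ is induced from $L(\Q)$, and $L$ is small. This proves the claim.

For a summand induced from an $H(\Q)$-module $N'$, use Shapiro's lemma and the identity $C_c^\infty(G)=\ind_{H(\A_f)}^GC_c^\infty(H(\A_f))$. Compact induction is exact and commutes with direct sums. Hence the summand contributes
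\[
\ind_{H(\A_f)}^G\ H_{\nu-b}\bigl(H(\Q),N'\otimes C_c^\infty(H(\A_f))\bigr).\qedhere
\]
\end{proof}

\begin{lemma}
Fix $\chi$, and put $\pi^S=\bigotimes'_{p\notin S}\cS_p^{\chi_p}$. Then $\Ext^i_{G^S}(\pi^S,W)=0$ for all $i$, all $S$ and all $W\in\mathcal I^S$.
\end{lemma}

\begin{proof}
We use induction on $i$, for all $S$ and $W$ at once. Choose $p\notin S$ with $\chi_p=1$, and put $S'=S\cup\{p\}$. The representation $\cS_p^1$ is finitely generated, and subrepresentations of finitely generated smooth $G_p$-representations are finitely generated \cite{Be}. So $\cS_p^1$ has a resolution $P_\bullet$ by finite sums of the projective representations $C_c(G_p/K)$, with $K$ compact open. Tensoring with a projective resolution of $\pi^{S'}$ gives a spectral sequence
\[
\Ext^a_{G^{S'}}\bigl(\pi^{S'},\Ext^b_{G_p}(\cS_p^1,W)\bigr)\ \Longrightarrow\ \Ext^{a+b}_{G^S}(\pi^S,W).
\]

Each functor $\Hom_{G_p}(P_b,-)$ is a finite sum of functors of invariants under compact open subgroups. It therefore commutes with direct sums and with compact induction away from $p$. If $W=\bigoplus\ind_{H^S}^{G^S}\rho$, it follows that
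\[
\Ext^b_{G_p}(\cS_p^1,W)=\bigoplus\ind_{H^{S'}}^{G^{S'}}\Ext^b_{G_p}\bigl(\cS_p^1,\ind_{H(\Q_p)}^{G_p}\rho\bigr)\ \in\ \mathcal I^{S'}.
\]
The terms with $b=0$ vanish by Lemma~\ref{l:local}. The terms with $a<i$ vanish by the inductive hypothesis. These include all terms with $a+b=i$.
\end{proof}

\section{The perturbation vector and the poles}\label{s:remove}

\subsection{Chains on the sphere}

Let $C_\bullet$ be the complex of rational polyhedral chains on the sphere of rays in $\R^n$. It is the direct limit, under subdivision, of the cellular chain complexes of complete rational fans. Since $C_{n-1}=\cC\otimes\e$, we have an exact sequence of $\Gamma$-modules
\begin{equation}\label{e:sphere}
0\lra\e\lra\cC\otimes\e\lra C_{n-2}\lra\cdots\lra C_0\lra\C\lra0.
\end{equation}
The space $C_j$ is a direct sum indexed by the subspaces of $V$ of dimension $j+1$. It is therefore thin for $j\le n-2$. Tensoring (\ref{e:sphere}) with $M$ and applying Theorem~\ref{t:thin} gives the following.

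\begin{prop}\label{p:Q}
For every $\Gamma$-module $M$ we have $E^i(M\otimes\e)=E^i(\cC\otimes M\otimes\e)$ for $i<n-1$, and there is a natural exact sequence
\[
0\lra E^{n-1}(M\otimes\e)\lra E^{n-1}(\cC\otimes M\otimes\e)\lra\Hom_\Gamma(\cS,M).
\]
\end{prop}

\subsection{The Cousin complex}

Let $\mathfrak m$ be the maximal ideal of $R$, and let $\cP=H^n_{\mathfrak m}(R)$. The monomials $z_1^{-a_1}\cdots z_n^{-a_n}$ with all $a_i\ge1$ form a basis of $\cP$. Its part of weight $-n-m$ is $\Sym^m(V_\C^*)\otimes\det^{-1}$.

For a $\Gamma$-module $M$ put
\[
\check C^j(M)=\prod_{v_0,\dots,v_j\in V-0}M\otimes R[1/v_0\cdots v_j].
\]
This is the \v Cech complex of $M\otimes\mathcal O$ for an affine cover of $\mathrm{Spec}\,R-\{\mathfrak m\}$. Its cohomology is $M\otimes R$ in degree $0$, $M\otimes\cP$ in degree $n-1$, and zero otherwise. It is a subcomplex of $\Fun((V-0)^{\bullet+1},M\otimes\cA)$, which is a resolution of $M\otimes\cA$.

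\begin{prop}\label{p:poles}
The resulting map $E^i(\check C^\bullet(M))\to E^i(M\otimes\cA)$ is an isomorphism for all $i$. Hence $E^i(M\otimes R)=E^i(M\otimes\cA)$ for $i<n-1$, and there is an exact sequence
\[
0\lra E^{n-1}(M\otimes R)\lra E^{n-1}(M\otimes\cA)\overset{\mathrm{res}}\lra\Hom_\Gamma(\cS,M\otimes\cP).
\]
If $c$ is a $\Gamma$-map from $\cS$ to the cocycles in $\check C^{n-1}(M)$, then $\mathrm{res}$ sends the class of the group cocycle $A\mapsto c(A_1e_1,\dots,A_ne_1)$ to the \v Cech class of $c$.
\end{prop}

\begin{proof}
Since $R$ is regular, the Cousin complex is a flasque resolution of $\mathcal O$ on the punctured spectrum \cite[Chapter IV]{Ha}. Its global sections are
\[
\mathcal K^j=\bigoplus_{\mathrm{ht}\,\mathfrak p=j}H^j_{\mathfrak p}(R_{\mathfrak p})\quad(0\le j\le n-1),\qquad\mathcal K^0=\cA.
\]
The \v Cech--Cousin double complex shows that $\check C^\bullet(M)$ and $M\otimes\mathcal K^\bullet$ are equivariantly quasi-isomorphic, compatibly with their maps to $\Fun((V-0)^{\bullet+1},M\otimes\cA)$. By Theorem~\ref{t:thin}, it suffices to show that $\mathcal K^j$ is thin for $1\le j\le n-1$.

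Let $\mathfrak p\ne0$ be a prime ideal. The Zariski closure of its stabilizer preserves $(\mathfrak p+\mathfrak m^r)/\mathfrak m^r$ for every $r$. Suppose that this closure contains $\SL_n$. The $\SL_n$-modules $\Sym^kV_\C$ are irreducible and pairwise nonisomorphic. So if $k$ is the order of a nonzero element of $\mathfrak p$, then $\Sym^kV_\C\subset\bigcap_r(\mathfrak p+\mathfrak m^r)=\mathfrak p$. Thus $\mathfrak p=\mathfrak m$, which proves thinness.

The exact sequence comes from the two cohomology groups of $\check C^\bullet(M)$. For the last assertion, note that $c$ defines a class in $E^{n-1}(\check C^\bullet(M))$. The map $A\mapsto Ae_1$ compares the resolution $\Fun((V-0)^{\bullet+1},-)$ with the homogeneous bar resolution, and carries this class to the stated group cocycle.
\end{proof}

\begin{remark}
Proposition~\ref{p:poles}, and hence Theorems~\ref{t:main} and~\ref{t:compare}, also hold with $\cA$ replaced by $R[1/v:v\in V-0]$, which contains the values of the cochains of \cite{CDG}. For this one uses the Cousin complex of the filtration by rational linear subspaces. Its $j$th term is $\bigoplus_{\dim U=j}H^j_{(U)}(R[1/v:v\notin U])$, which is thin for $0<j<n$. It is a resolution because each ideal $(U)$ is generated by a regular sequence. Its terms are acyclic on the punctured spectrum because some $v$ is invertible on each summand.
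\end{remark}

\subsection{The two exceptional classes}

Write $\mathbf H_j=H^{n-1}(\bG,\cF_j)$.

\begin{prop}\label{p:two}
For $i<n-1$ the group $H^i(\bG,\cF_j)$ is independent of $j$. We have $\mathbf H_0\subset\mathbf H_1\subset\mathbf H_2$, with
\[
\mathbf H_1=\mathbf H_0\oplus\C\,\xi_{0,1},\qquad\mathbf H_2=\mathbf H_1\oplus\C\,[\PP],
\]
and $\xi_{0,1}$ and $[\PP]$ are nonzero. If $k\ge0$ and $(k,\chi)\ne(0,1)$, then $\xi_{k,\chi}\in\mathbf H_0$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{p:Q} with $M=R$ and Proposition~\ref{p:poles} with $M=\cC\otimes\e$. This gives the first assertion, the inclusions, and embeddings
\[
\mathbf H_1/\mathbf H_0\subset\Hom_\Gamma(\cS,R),\qquad
\mathbf H_2/\mathbf H_1\subset\Hom_\Gamma(\cS,\cC\otimes\cP\otimes\e)=\Hom_\Gamma(\cS,\cP\otimes\e).
\]
The last equality is Proposition~\ref{p:Q} with $i=0$.

Every test function is fixed by a Zariski dense subgroup of $\SL_n$. The $\SL_n$-invariants of $R$ and of $\cP$ are lines. By Lemma~\ref{l:S}(c), both quotients have dimension at most $1$. The space $\Hom_\Gamma(\cS,R)$ is spanned by $\varphi\mapsto\varphi(0)$, which has type $(0,1)$.

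By (\ref{e:sh}) and (\ref{e:coc}), each component of $\Sh$ is an equivariant \v Cech cocycle. In weight $k\ge0$ its \v Cech class is zero, since $\cP$ has only negative weights. Thus $\xi_{k,\chi}\in\mathbf H_1$. The embedding of $\mathbf H_1/\mathbf H_0$ respects types, so $\xi_{k,\chi}\in\mathbf H_0$ unless $(k,\chi)=(0,1)$.

The \v Cech class of the polar cocycle can be computed on the subcover given by $e_1,\dots,e_n$. It is $\varphi\mapsto\pm(z_1\cdots z_n)^{-1}\int\varphi$, which is nonzero. Hence $[\PP]\notin\mathbf H_1$.

It remains to show that $\xi_{0,1}\notin\mathbf H_0$. We take a Laplace transform in the variable $Q$. Let $\cA_w$ be a copy of $\cA$ in new variables $w$. Attach to a rational cone the weight $-n$ component of the generating series of its integer points. This kills lower dimensional cones and wedges, and defines a $\Gamma$-map
\[
\mathrm{Lap}\colon\cC\otimes\e\lra\det\otimes\,\cA_w.
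\]
It sends the cone on $\sigma$ to $(-1)^n|\det\sigma|/\prod_jw\cdot\sigma_j$.

On $\cQ$, the constant function $1$ and the functions $\mathrm{wt}_I$ with $I\ne\emptyset$ are sums of wedges. So $\mathrm{Lap}$ kills $\mathbf H_0$, and it kills every term of (\ref{e:sh}) except $I=\emptyset$. It therefore sends the $(0,1)$-component of $\Sh(\sigma)$ to
\[
\varphi\longmapsto(-1)^n\varphi(0)\,\frac{\det\sigma}{\prod_jw\cdot\sigma_j}.
\]
This is an equivariant \v Cech cocycle in the variables $w$, with nonzero \v Cech class as before. By Proposition~\ref{p:poles} with $M=\cA\otimes\det$, its group cohomology class is nonzero.
\end{proof}

\section{Multiplicity one}\label{s:mult}

For $k\ge0$ let $M_k=\Sym^kV_\C\otimes\e$ and $E^i_{k,\chi}=\Ext^i_\Gamma(\cS^\chi,M_k)$. Then
\begin{equation}\label{e:prod}
H^i(\bG,\cF_0)=\prod_{k\ge0}\prod_\chi E^i_{k,\chi}.
\end{equation}

\begin{theorem}\label{t:upper}
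We have $E^i_{k,\chi}=0$ for $i<n-1$. The space $E^{n-1}_{k,\chi}$ has dimension at most $1$, and is zero unless $(k,\chi)\in X$.
\end{theorem}

The central element $-1\in\Gamma$ acts on $\Hom(\cS^\chi,M_k)$ by $(-1)^{n+k}\chi(-1)$. We may therefore assume that $\chi(-1)=(-1)^{n+k}$.

\subsection{Local constituents}

Let $\omega$ be the character of $\A_f^*=\Q_{>0}\times\widehat\Z^*$ given by $(\lambda,u)\mapsto\lambda^k\chi(u)$. It is the finite part of a Hecke character of absolute value $|\cdot|^{-k}$, also denoted $\omega$.

The representation $\cH^b(M_k)$ is admissible. Its $\chi$-eigenspace $\cH^b_\omega$ has central character $\omega$. Let $\cS_\omega=\bigotimes'\cS_{p,\omega}$ be the largest quotient of $\cS$ with central character $\omega$. By Lemma~\ref{l:S}(b), a projective resolution of $\cS^\chi$ remains exact on taking $\omega$-coinvariants. So (\ref{e:ss}) becomes
\begin{equation}\label{e:ss2}
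\Ext^a_{G,\omega}(\cS_\omega,\cH^b_\omega)\ \Longrightarrow\ E^{a+b}_{k,\chi},
\end{equation}
with $\Ext$ taken among smooth representations of central character $\omega$.

Take $\omega_p$-coinvariants in $0\to C_c^\infty(\Q_p^n-0)\to\cS_p\to\C\to0$. If $\omega_p\ne1$, we find that $\cS_{p,\omega}$ is the unnormalized induction of $\omega_p\otimes1$ from the stabilizer of a line. If $\omega_p=1$, we obtain an exact sequence
\begin{equation}\label{e:triv}
0\lra C^\infty(\mathbf P^{n-1}(\Q_p))/\C\lra\cS_{p,1}\lra\C\lra0.
\end{equation}
In both cases every constituent has as its cuspidal support the $p$-component of
\[
\Sigma_0=\bigl\{\,|\cdot|^{\frac{n-1}2},\ |\cdot|^{\frac{n-3}2},\ \dots,\ |\cdot|^{-\frac{n-3}2},\ \omega|\cdot|^{-\frac{n-1}2}\,\bigr\}.
\]
The exponents in this list are strictly decreasing, and they form the infinitesimal character of the dual of $M_k$.

\subsection{Franke's filtration}

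We recall the results on automorphic forms that we need. Let $\fA$ be the space of automorphic forms on $\GL_n(\A)$ on which $t\in\R_{>0}$ acts by $t^{-k}$ and whose generalized infinitesimal character is that of the dual of $M_k$. For a subquotient $W$ of $\fA$, write $H^b(W)=H^b(\mathfrak{sl}_n,\mathbf O(n);W\otimes M_k)$.

\begin{enumerate}
\item[(F1)] We have $\cH^b(M_k)=H^b(\fA)$ \cite[Theorem 18]{Fr}.
\item[(F2)] The space $\fA$ is a direct sum of subspaces $\fA_\Sigma$ indexed by cuspidal supports $\Sigma$, and the constituents of $\fA_\Sigma$ occur in the representation induced from $\Sigma$ \cite[\S1]{FS}. A cuspidal support is determined by its Satake parameters at almost all primes \cite[Theorem 4.4]{JS}.
\item[(F3)] Call a set of Hecke characters $\{\eta,\eta|\cdot|,\dots,\eta|\cdot|^{m-1}\}$ a segment. A discrete automorphic representation of $\GL_m$ whose support consists of Hecke characters is one-dimensional, occurs once, and has a segment as its support \cite{MW}. Consequently Franke's filtration \cite[Theorem 14]{Fr} of $\fA_{\Sigma_0}$ is finite, and its associated graded module has one summand for each partition of $\Sigma_0$ into segments. Listing the segments by decreasing exponents defines a standard parabolic subgroup $P$ and a character $\tau$ of its Levi subgroup. The summand is the normalized induction
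\[
W_P=\Ind_{P(\A)}^{\GL_n(\A)}\bigl(\tau\otimes\C[\mathfrak a_P]\bigr),
\]
where $\mathfrak a_P$ is the Lie algebra of the center of the Levi subgroup modulo scalars. (The segments have distinct centers, so the Weyl group identifications in Franke's theorem are trivial.)
\end{enumerate}

The cohomology of $W_P$ is computed by Shapiro's lemma and Kostant's theorem (\cite[III.3.3]{BW}, \cite[\S7.4]{Fr}). Let $\mathfrak n_P$ be the Lie algebra of the unipotent radical. Only the constituent of $H^*(\mathfrak n_P,M_k)$ whose infinitesimal character matches $\tau$ contributes. The exponents decrease from each block to the next, so this constituent is the irreducible module $H^{\dim\mathfrak n_P}(\mathfrak n_P,M_k)$. The polynomial ring $\C[\mathfrak a_P]$ has $\mathfrak a_P$-cohomology $\C$, in degree $0$. Hence
\begin{equation}\label{e:WP}
H^b(W_P)=0\ \text{ for }b<\dim\mathfrak n_P,\qquad H^{\dim\mathfrak n_P}(W_P)=0\ \text{ or }\ \Ind_{P(\A_f)}^G\tau_f.
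\end{equation}
For proper $P$ we have $\dim\mathfrak n_P\ge n-1$, with equality only for the types $(n-1,1)$ and $(1,n-1)$.

\subsection{Proof of Theorem~\ref{t:upper}}

By admissibility, the decomposition of $\cH^b_\omega$ given by (F2) is also a product in the smooth category. If $\Sigma\ne\Sigma_0$, the two supports differ at some prime $p$. An element of the Bernstein center of $G_p$ \cite{Be} then kills $\cS_\omega$ and is invertible on $H^b(\fA_\Sigma)$, so all $\Ext$ groups between them vanish. We may thus replace $\cH^b_\omega$ in (\ref{e:ss2}) by $\cH^b_0=H^b(\fA_{\Sigma_0})$.

\medskip
\underline{Case 1:} $(k,\chi)\ne(0,1)$. The last element of $\Sigma_0$ must form a segment by itself. So every $P$ is proper, and only the type $(n-1,1)$ has $\dim\mathfrak n_P=n-1$. By (\ref{e:WP}), $\cH_0^b=0$ for $b<n-1$, and $\cH_0^{n-1}$ embeds in
\[
I=\Ind\bigl(|\det|^{1/2}\otimes\omega|\cdot|^{-\frac{n-1}2}\bigr).
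\]
Therefore $E^i_{k,\chi}=0$ for $i<n-1$, and $E^{n-1}_{k,\chi}\subset\Hom_G(\cS_\omega,I)$.

Let $S$ be the set of primes at which $\chi$ ramifies. By Lemma~\ref{l:S}(a), a homomorphism $\cS_\omega\to I$ is determined by its effect on vectors that are spherical outside $S$. This is a map $\bigotimes_{p\in S}\cS_{p,\omega}\to\bigotimes_{p\in S}I_p$. For $p\in S$ the two inducing segments are unlinked, so both sides are irreducible \cite[Theorem 4.2]{Ze}. Thus $\dim E^{n-1}_{k,\chi}\le1$.

\medskip
\underline{Case 2:} $(k,\chi)=(0,1)$, so that $n$ is even. Now $\Sigma_0$ is itself a segment, and the summand with $P=\GL_n$ is the submodule $\C$ of constant functions. Its cohomology is the $\e$-part of the cohomology of $\mathbf{SU}(n)/\mathbf{SO}(n)$. This vanishes below degree $n$ and is spanned in degree $n$ by the Euler class. As in Case 1, we get $E^i_{0,1}=0$ for $i<n-1$, and $E^{n-1}_{0,1}=\Hom_G(\cS_\omega,\cH_0^{n-1})$. We must show that this space is zero.

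The real Euler class vanishes on $\SL_n(\Z)$ by Sullivan's theorem \cite{Su}. Hence there is an exact sequence
\[
0\lra\cH_0^{n-1}\lra H^{n-1}(\fA_{\Sigma_0}/\C)\lra\C\lra0.
\]
By (\ref{e:WP}), the middle term has a filtration with at most two graded pieces, or one if $n=2$. They embed in the spaces of smooth densities on $\mathbf P^{n-1}(\A_f)$ and on the dual projective space. Each of these spaces has no nonzero $G$-invariant vector, and has a single line fixed by $K=\GL_n(\widehat\Z)$. So $\cH_0^{n-1}$ has no nonzero $G$-invariant vector. Moreover $(\cH_0^{n-1})^K$ has dimension at most $1$, and is zero if $n=2$. Since $\cS_\omega$ is generated by a $K$-fixed vector, this settles the case $n=2$.

Let $n\ge4$, and suppose that there is a nonzero map $\cS_\omega\to\cH_0^{n-1}$. Then $(\cH_0^{n-1})^K$ is a line, and the $G_p$-representation $Y_p$ that it generates is a quotient of $\cS_{p,1}$. The automorphism $g\mapsto g^{-t}$ preserves $\e$, $\Sigma_0$ and $K$. It therefore preserves this line, so $Y_p$ is isomorphic to its twist by $g\mapsto g^{-t}$.

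The first term of (\ref{e:triv}) and its twist are the generalized Steinberg representations attached to two different standard parabolic subgroups. They are irreducible and nonisomorphic \cite[X.4]{BW}. Hence the first term of (\ref{e:triv}) is not a constituent of $Y_p$, and $Y_p$ is trivial. As this holds for all $p$, the line is $G$-invariant, a contradiction. \qed

\section{Comparison with the Sczech cocycle}\label{s:compare}

\subsection{Constant terms}\label{s:ct}

For $w\in\Q^{n-1}\times\{0\}$, let $u_w\in\Gamma$ be the map $x\mapsto x+x_nw$. Two linear forms are invariant under all $u_w$. The first, on $R$, sends $f$ to the coefficient of $t^k$ in $f(0,\dots,0,t)$. The second, on $\cC$, is evaluation at $Q=(1,\delta,\dots,\delta^{n-1})$ for sufficiently small transcendental $\delta>0$. It is invariant because the sign of a rational linear form $\ell$ at this $Q$ is the sign of the first nonzero $\ell(e_i)$. Let $\lambda_k\colon\cC\otimes R\to\C$ be the product of the two forms.

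Given $\varphi\in\cS$, choose $m\ge1$ such that $U_m=\{u_w:w\in m\Z^{n-1}\}$ fixes $\varphi$. A generator of $H_{n-1}(U_m,\Z)$ is represented by
\[
\alpha_m=(-1)^{n-1}\sum_{s\in S_{n-1}}\sgn(s)\,(u_{w_{1,s}},\dots,u_{w_{n,s}}),\qquad w_{i,s}=m(e_{s(1)}+\dots+e_{s(i-1)}).
\]
For $\xi=[\Psi]\in\mathbf H_1$, define the \emph{constant term} by
\[
c_k(\xi)(\varphi)=m^{1-n}\,\lambda_k\bigl(\Psi(\alpha_m)(\varphi)\bigr).
\]
It is independent of $m$ and of the representative $\Psi$.

Let $\xi_k$ be the class of the weight $k$ component of $\PS$. For $k\ge0$ it lies in $\mathbf H_1$, as in the proof of Proposition~\ref{p:two}. Let $\overline\varphi(a)$ be the integral of $\varphi(\cdot,a)$ over $\A_f^{n-1}$, and put $L(\overline\varphi,s)=\sum_{a\in\Q_{>0}}\overline\varphi(a)a^{-s}$.

\begin{prop}\label{p:ct}
For $k\ge0$ we have $c_k(\xi_k)(\varphi)=L(\overline\varphi,1-n-k)/k!$.
\end{prop}

\begin{proof}
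Let $V'=\{v\in V:v_n\ne0\}$. If $v_0,\dots,v_j\in V'$, then elements of $R[1/v_0\cdots v_j]$ can be restricted to the line $z=(0,\dots,0,t)$. So evaluation at $\varphi$ followed by $\lambda_k$ extends to a $U_m$-equivariant map of complexes
\[
\Hom\bigl(\cS,\check C^\bullet(\cC\otimes\e)\bigr)\lra\Fun(V'^{\,\bullet+1},\C).
\]
The target is a resolution of $\C$. By Proposition~\ref{p:poles}, the image of $\xi_k$ in the hypercohomology of the source is the class of the weight $k$ component of the \v Cech cocycle $\Sh$. Using the base point $e_n\in V'$, we obtain
\[
m^{n-1}c_k(\xi_k)(\varphi)=\sum_{s}(-1)^{n-1}\sgn(s)\,\lambda_k\bigl(\Sh(e_n+w_{1,s},\dots,e_n+w_{n,s})(\varphi)\bigr).
\]

The determinant of the tuple indexed by $s$ has sign $(-1)^{n-1}\sgn(s)$. The cones on these tuples triangulate the cone over $[0,m]^{n-1}\times\{1\}$. For our choice of $Q$, the points counted are exactly those with $0\le x_i<mx_n$ for all $i<n$.

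The function $\varphi(\cdot,a)$ is periodic under $ma\Z^{n-1}$. So the sum of $\varphi$ over the slice $x_n=a$ of this region is $(ma)^{n-1}\overline\varphi(a)$. Thus $c_k(\xi_k)(\varphi)$ is the coefficient of $t^k$ in the Laurent expansion at $0$ of
\[
\sum_{a>0}\overline\varphi(a)\,a^{n-1}e^{at}\qquad(t<0).
\]
By the Mellin transform, this coefficient is $L(\overline\varphi,1-n-k)/k!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(k,\chi)\in X$. Take $\varphi$ supported on $\Z^n$ with $\varphi(x)=\overline\chi(x_n)$, where $\overline\chi$ is regarded as a primitive Dirichlet character. Then $\varphi\in\cS^\chi$, and Proposition~\ref{p:ct} gives
\begin{equation}\label{e:nonzero}
c_k(\xi_{k,\chi})(\varphi)=L(\overline\chi,1-n-k)/k!.
\end{equation}
This is nonzero, since $n+k\ge2$ and $\chi(-1)=(-1)^{n+k}$. By Proposition~\ref{p:two}, $\xi_{k,\chi}$ is a nonzero element of $E^{n-1}_{k,\chi}$. Theorem~\ref{t:upper} and (\ref{e:prod}) now give the cohomology of $\cF_0$. Proposition~\ref{p:two} gives that of $\cF_1$ and $\cF_2$.
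\end{proof}

\subsection{The odd part of the Shintani cocycle}

\begin{proof}[Proof of Theorem~\ref{t:compare}(a) and (c)]
Let $\iota$ be the involution of $\cF_2$ induced by $Q\mapsto-Q$. It fixes $\mathbf H_0$ and $[\PP]$. Elements of $\cF_2$ are equivariant under $-1\in\Q^*$, so $\iota$ acts on type $(0,1)$ by $(-1)^n$.

The class $[\PS]-\xi_{0,1}$ has zero component of type $(0,1)$. By Theorem~\ref{t:main} it lies in $\mathbf H_0\oplus\C[\PP]$. Theorem~\ref{t:cdg} therefore gives
\[
[\PS]+[\PP]-[\PZ]=\frac{1-\iota}2\,[\PS]=\frac{1-(-1)^n}2\,\xi_{0,1}.
\]
This proves (a). It also shows that the $(0,1)$-component of $[\PZ]\in\mathbf H_1$ is $\xi_{0,1}$ for even $n$ and zero for odd $n$. Part (c) now follows from Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ct}]
By Theorem~\ref{t:main} and (\ref{e:nonzero}), the map $c_k$ is injective on the weight $k$ part of $\mathbf H_0$. For $k\ge1$ the weight $k$ component of $[\PZ]$ is $\xi_k\in\mathbf H_0$, by Theorems~\ref{t:main} and~\ref{t:compare}(a). The functions $\1_{v+\Z^n}$ generate $\cS$ over $\Q^*$, so they determine a constant term. On them, Proposition~\ref{p:ct} and the Hurwitz formula $L(\1_{a+\Z},1-j)=-B_j(a)/j$ for $j\ge2$ give the stated value.
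\end{proof}

\subsection{Arbitrary dependence on $Q$}

We finish with part (b) of Theorem~\ref{t:compare}. The argument is the standard one showing that bounded classes vanish on amenable groups (see \cite{Gr}).

\begin{proof}[Proof of Theorem~\ref{t:compare}(b)]
By part (a) we may assume that $n$ is odd, and we must show that $\xi_{0,1}$ becomes zero. Let $\cC^-\subset\cC$ be the odd functions. Taking invariants under $-1\in\Gamma$ in (\ref{e:sphere}) gives an exact sequence of $\bG$-modules
\[
0\lra\cC^-\otimes\e\lra C_{n-2}^{\{\pm1\}}\lra\cdots\lra C_0^{\{\pm1\}}\lra\C\lra0.
\]
Its class is represented by the top component $y\colon\bG^n\to\cC^-\otimes\e$ of any equivariant chain map from the homogeneous bar resolution that lifts the identity of $\C$.

By Theorem~\ref{t:thin}, cup product with $y$ is an isomorphism from $\Hom_\Gamma(\cS,R)$ to $E^{n-1}(\c C^-\otimes R\otimes\e)$. The latter is the $(-1)$-eigenspace of $\iota$ in $\mathbf H_1$, namely $\C\,\xi_{0,1}$. So $\xi_{0,1}$ is a multiple of the class of the cocycle $A\mapsto(\varphi\mapsto\varphi(0)y(A))$.

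We can choose $y$ to be bounded. Construct the chain map degree by degree on representatives of the $\bG$-orbits of tuples, starting from $\frac12([e_1]+[-e_1])$. At each step we must fill a cycle of dimension at most $n-2$. Cone it off from a rational ray outside the spans of its simplices, and average with the antipodal chain. In degree $j$ the result is a combination of simplices whose coefficients have absolute values summing to at most $(j+1)!$. Thus $|y(A)(Q)|\le n!$.

A rational matrix fixing a vector $Q$ with $\Q$-independent coordinates is the identity. Hence the stabilizer in $\Gamma$ of the line $\R Q$ embeds in $\R^*$. Its image in $\bG$ is abelian, so carries an invariant mean. Choosing one for each orbit of lines and translating, we get means $m_Q$ on $\bG$ with $m_{-Q}=m_Q$ and $m_{\gamma Q}=\gamma_*m_Q$. Put
\[
b(A_1,\dots,A_{n-1})(Q)=\int y(B,A_1,\dots,A_{n-1})(Q)\,dm_Q(B).
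\]
This is a homogeneous cochain on $\bG$ with values in odd functions on $\cQ$, twisted by $\e$. Integrating the cocycle relation for $(B,A_1,\dots,A_n)$ gives $db=y$. Multiplying by $\varphi(0)$ completes the proof.
\end{proof}

\begin{thebibliography}{BHYY}

\bibitem[BHYY]{BHYY} K.~Bannai, K.~Hagihara, K.~Yamada, S.~Yamamoto, \emph{Canonical equivariant cohomology classes generating zeta values of totally real fields}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem[BKL]{BKL} A.~Beilinson, G.~Kings, A.~Levin, \emph{Topological polylogarithms and $p$-adic interpolation of $L$-values of totally real fields}, Math. Ann. 371 (2018).

\bibitem[BCG1]{BCG1} N.~Bergeron, P.~Charollois, L.~Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of $\GL_N(\Z)$}, Jpn. J. Math. 15 (2020).

\bibitem[BCG2]{BCG2} N.~Bergeron, P.~Charollois, L.~Garc\'ia, \emph{Cocycles de groupe pour $\GL_n$ et arrangements d'hyperplans}, arXiv:2301.09118.

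\bibitem[Be]{Be} J.~Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P.~Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[BS]{BS} A.~Borel, J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).

\bibitem[BW]{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[CDG]{CDG} P.~Charollois, S.~Dasgupta, M.~Greenberg, \emph{Integral Eisenstein cocycles on $\GL_n$, II: Shintani's method}, Comment. Math. Helv. 90 (2015), 435--477; arXiv:1411.0954.

\bibitem[dMB]{dMB} J.~de Mello Bezerra, \emph{Shintani cocycle decomposition of topological polylogarithms for totally real fields}, arXiv:2610.32363.

\bibitem[Fr]{Fr} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

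\bibitem[FS]{FS} J.~Franke, J.~Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).

\bibitem[Gr]{Gr} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hi]{Hi} R.~Hill, \emph{Shintani cocycles on $\GL_n$}, Bull. London Math. Soc. 39 (2007).

\bibitem[JS]{JS} H.~Jacquet, J.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).

\bibitem[Ka]{Ka} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

\bibitem[LS]{LS} J.-S.~Li, B.~Sun, \emph{Low degree cohomologies of congruence groups}, Sci. China Math. 62 (2019).

\bibitem[MW]{MW} C.~M\oe glin, J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

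\bibitem[No]{No} M.~Nori, \emph{Some Eisenstein cohomology classes for the integral unimodular group}, Proc. ICM Z\"urich 1994, Birkh\"auser, 1995.

\bibitem[Re]{Re} M.~Reeder, \emph{The Steinberg module and the cohomology of arithmetic groups}, J. Algebra 141 (1991).

\bibitem[Sc]{Sc} R.~Sczech, \emph{Eisenstein group cocycles for $\GL_n$ and values of $L$-functions}, Invent. Math. 113 (1993).

\bibitem[SV]{SV} R.~Sharifi, A.~Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, Compos. Math. 160 (2024).

\bibitem[So]{So} D.~Solomon, \emph{Algebraic properties of Shintani's generating functions: Dedekind sums and cocycles on $\PGL_2(\Q)$}, Compos. Math. 112 (1998).

\bibitem[Su]{Su} D.~Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $\SL_n(\Z)$ est nulle}, C. R. Acad. Sci. Paris 281 (1975).

\bibitem[Xu]{Xu} P.~Xu, \emph{Classical periods of Eisenstein series and Bernoulli polynomials in the equivariant cohomology of a torus}, arXiv:2408.00962.

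\bibitem[Ze]{Ze} A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}
\end{document}
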